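\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\wt}{\operatorname{wt}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\begin{document}
\title{Zoll Metrics, Singular Curves, and Optimal Transport}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a totally real $\RP^2\subset\CP_2$ arises from a unique Zoll
projective structure on $S^2$ if each of its points lies on an algebraic curve
that meets it nowhere else, has transverse branches of cancelling signs there,
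and has multiplicity greater than half its degree. The docile surfaces of LeBrun
and Mason are the case in which these curves are pairs of tangent lines to a
fixed conic. The constant $1/2$ is optimal, and the examples which show this
also refute the second half of a conjecture of LeBrun and Mason. The first half,
that the space of Zoll metrics is connected, is proved for docile metrics, all of
which we construct by optimal transport.
\end{abstract}

\bigskip

A Riemannian metric is called {\em Zoll} if every geodesic is a simple closed
curve and all these curves have the same length. By Green's theorem \cite{green},
the only Zoll metrics on $\RP^2$ are round. The sphere carries many more,
including the surfaces of revolution discovered by Zoll \cite{zoll} and the
perturbations of the round metric predicted by Funk \cite{funk} and constructed
by Guillemin \cite{guillemin}. More generally, a projective structure $[\nabla]$
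is called Zoll if its unparameterized geodesics are embedded circles.

LeBrun and Mason \cite{lm02} attached to each Zoll projective structure on
$M=S^2$ a totally real surface $N\approx\RP^2$ in $\CP_2$, unique up to
projective transformations. We call it the {\em twistor surface} of $[\nabla]$.
The points $x\in M$ correspond to embedded holomorphic disks $\Delta_x$ with
boundary on $N$. These generate $H_2(\CP_2,N)\cong\ZZ$, their interiors foliate
$\CP_2-N$, and the geodesics are the curves
$${\mathfrak C}_z=\{x\in M~|~z\in\partial\Delta_x\},\qquad z\in N .$$
Every oriented tangent direction of $N$ is tangent to one of the oriented circles
$\partial\Delta_x$ \cite[Theorem 2.15]{lm02}. If $[\nabla]$ comes from a Zoll
metric, then in suitable coordinates $N$ avoids the conic
$\Q=\{z_1^2+z_2^2+z_3^2=0\}$ and is Lagrangian for $\Omega=\Im\Upsilon$, where
$$\Upsilon=\pm\,\frac{z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2}
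{(z_1^2+z_2^2+z_3^2)^{3/2}} .$$
Rochon \cite[Theorem 1]{rochon} proved that the $\Delta_x$ are the only embedded
holomorphic disks which meet a twistor surface exactly along their boundary and
generate $H_2(\CP_2,N)$. Thus $N$ determines $[\nabla]$.

The harder problem is to decide which surfaces $N$ occur. Conjecture 5.1 of
\cite{lm02} has two halves. The first says that the moduli space of Zoll metrics
on $S^2$ is connected. The second says that marked Zoll metrics correspond
bijectively to the totally real, $\Omega$-Lagrangian embeddings
$\RP^2\hookrightarrow\CP_2-\Q$ homotopic to the standard one. In \cite{lm10},
LeBrun and Mason called a compact connected totally real surface {\em docile} if
it avoids $\Q$ and is transverse to all the tangent lines of $\Q$, and they proved
that docile surfaces are twistor surfaces. Apart from explicit axisymmetric
solutions, this seems to be the only non-perturbative existence result available;
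the recent extension of the theory to magnetic flows by Bohr and Paternain
\cite{bp} constructs its new examples by perturbation. However, docility depends
on the choice of a conic, and it is observed in \cite{lm10} that it already fails
for some Zoll surfaces of revolution.

In this article we replace docility by a numerical condition which involves no
conic and admits curves of every degree. Theorem \ref{main} shows that this
condition yields all the conclusions of \cite[Theorems 1--3]{lm10}, and
Proposition \ref{wild} shows that it covers Zoll metrics whose twistor surfaces
are not docile for any conic. Theorem \ref{sharp} shows that the constant in the
condition cannot be improved, and disproves the second half of the conjecture.
Theorem \ref{transport} proves the first half for docile Zoll metrics. We do not
prove that our condition is necessary, nor that the space of all Zoll metrics is
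connected. Surfaces and maps are smooth unless otherwise stated.

\begin{defn}
Let $N\subset\CP_2$ be a compact totally real surface, and let $z\in N$. A {\em
tether} for $N$ at $z$ is an algebraic curve $C\subset\CP_2$, possibly reducible
or non-reduced, such that
\begin{itemize}
\item $C\cap N=\{z\}$;
\item near $z$, the curve $C$ is a union of smooth branches, each transverse to
$N$; and
\item relative to a local orientation of $N$, half of these branches meet $N$
positively and half meet it negatively.
\end{itemize}
Branches are counted with multiplicity, so their number is the multiplicity $m$
of $C$ at $z$. A tether of degree $d$ is {\em taut} if $m>d/2$. We say that $N$
is {\em tractable} if it is diffeomorphic to $\RP^2$ and has a taut tether at each
of its points.
\end{defn}

The ratio $m/d$ is modeled on the Seshadri constants of algebraic geometry
\cite{demailly}. No bound on $d$ is imposed, and the tethers at different points
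need not be related in any way.

To compare this notion with docility, we recall the double cover
$$\Pi:\CP_1\times\CP_1\to\CP_2$$
of \cite{lm10}. It is the quotient by $(u,v)\mapsto(v,u)$, it sends the diagonal
to the branch locus $\Q$, and it sends the lines $\{u\}\times\CP_1$ and
$\CP_1\times\{v\}$ to the tangent lines of $\Q$. By \cite[Lemma 1]{lm10} and its
proof, $N$ is docile iff $\Pi^{-1}(N)$ is the graph of a fixed-point-free
involution $\varphi$ of $\CP_1$. Such an involution reverses orientation, and
$N\approx\RP^2$. The standard $\RP^2$ corresponds to the antipodal map.

\begin{lem}\label{stable}
Docile surfaces are tractable. If $C$ is a tether for $N$ at $z$, if $g$ is a
projective transformation close to the identity, and if $N'$ is a surface through
$g(z)$ which is $C^1$ close to $N$, then $g(C)$ is a tether for $N'$ at $g(z)$. In
particular, tractability is open in the $C^1$ topology.
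\end{lem}
\begin{proof}
The lines $\{u\}\times\CP_1$ and $\CP_1\times\{\varphi(u)\}$ meet the graph of
$\varphi$ only at $(u,\varphi(u))$. They do so transversely, and with opposite
signs because $\varphi$ reverses orientation. Their images therefore form a
tether with $d=m=2$.

For the second claim, let $\nu:\Sigma\to\CP_2$ be the normalization of $C$, with
components repeated according to multiplicity. Then $\nu$ is transverse to $N$,
and $\nu^{-1}(N)=\nu^{-1}(z)$ consists of $m$ points $c_1,\ldots,c_m$. Hence
$g\circ\nu$ is transverse to $N'$, and $(g\circ\nu)^{-1}(N')$ also consists of $m$
points, one near each $c_j$ and with the same sign. Since $g(\nu(c_j))=g(z)\in
N'$, these points are the $c_j$ themselves. Openness follows because $N$ is
compact.
\end{proof}

The next lemma is in the spirit of the theorem of Duval and Sibony \cite{ds},
which relates the existence of curves avoiding a totally real surface to the
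existence of K\"ahler forms vanishing on it.

\begin{lem}\label{kahler}
If $N\approx\RP^2$ has a tether at each point, then $N$ is Lagrangian for some
K\"ahler form $\omega$ on $\CP_2$.
\end{lem}
\begin{proof}
Fix $z\in N$ and a tether $C$ at $z$. Let $\nu$ and $c_j$ be as above, and let
$\epsilon_j=\pm1$ be the sign of the $j$-th branch. On a small oriented
neighborhood $U\subset N$ of $z$, choose a smooth family of projective
transformations $g_q$ with $g_q(z)=q$ and $g_z=\mathrm{id}$. By Lemma
\ref{stable}, $g_q(C)$ is a tether at $q$. Let $\rho\geq0$ be a compactly supported
$2$-form on $U$ which is positive at $z$, and consider the closed positive
$(1,1)$-current
$$T_z=\int_U[g_q(C)]\,\rho(q).$$
This is the push-forward of $\rho$ under the map $\Phi:\Sigma\times U\to\CP_2$,
$\Phi(c,q)=g_q(\nu(c))$. Now $\Phi^{-1}(N)=\bigcup_j\{c_j\}\times U$, and
$\Phi(c_j,q)=q$. By transversality, $\Phi$ restricts to a diffeomorphism $\Phi_j$
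on a neighborhood of $\{c_j\}\times\operatorname{supp}\rho$, which preserves or
reverses orientation according to the sign $\epsilon_j$. Since $\Sigma$ is compact,
it follows that, on a neighborhood of $N$, the current $T_z$ is the smooth form
$$T_z=\sum_j\epsilon_j\,(\Phi_j^{-1})^*\rho .$$
Its restriction to $N$ is $(\sum\epsilon_j)\rho=0$. Each summand is semi-positive,
and its kernel at $z$ is the tangent line of the $j$-th branch. Branches of
opposite sign have different tangents, so $T_z$ is positive definite at $z$.

Adding finitely many such currents, we obtain a closed positive $(1,1)$-current
$T$ which is smooth and positive definite on a neighborhood $V$ of $N$, and which
restricts to zero on $N$. Convolve $T$ with an approximate identity on $PU(3)$,
and add $\delta$ times the Fubini--Study form. This gives K\"ahler forms
$\omega_\delta$ on $\CP_2$ which converge smoothly to $T$ on compact subsets of $V$
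as $\delta\to0$. Because $H^2(N,\RR)=0$, we can write
$\omega_\delta|_N=d\beta_\delta$, where $\beta_\delta\to0$ smoothly. Since $N$ is
totally real, the equation $d^c\psi|_N=\beta_\delta$ merely prescribes the normal
derivative of $\psi$ along $N$. It therefore has solutions $\psi_\delta$ which are
supported in a fixed compact subset of $V$ and tend smoothly to zero. For small
$\delta$, the form $\omega=\omega_\delta-dd^c\psi_\delta$ is K\"ahler and vanishes
on $N$.
\end{proof}

\begin{lem}\label{standard}
Let $N\approx\RP^2$ be Lagrangian for a K\"ahler form $\omega$ on $\CP_2$. Then
there is a diffeomorphism of $\CP_2$, isotopic to the identity, which carries $N$
to the standard $\RP^2$ and carries $\omega$ to a multiple of the Fubini--Study
form.
\end{lem}
\begin{proof}
Join $\omega$ linearly to the multiple of the Fubini--Study form in its cohomology
class, and apply Moser's theorem. Then use the fact that any two Lagrangian copies
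of $\RP^2$ in $\CP_2$ are Hamiltonian isotopic; see Li and Wu
\cite[Theorem 6.9]{lw}, and also \cite{blw}.
\end{proof}

Let $D\subset\CC$ be the closed unit disk. By a {\em holomorphic disk} in
$(\CP_2,N)$ we mean a non-constant continuous map
$f:(D,\partial D)\to(\CP_2,N)$ which is holomorphic in the interior. Such a map is
smooth up to the boundary, and is nowhere constant to infinite order
\cite{abr,chirka}. When $N\approx\RP^2$, twice any class in $H_2(\CP_2,N)$ is an
integer multiple of the class of a line. We call this integer the {\em weight} of
the class, and denote it by $\wt$. Thus a line has weight two, and half of a real
line has weight one. In the situation of Lemma \ref{standard}, the weight is an
isomorphism $H_2(\CP_2,N)\to\ZZ$, and is a positive multiple of the $\omega$-area.
The holomorphic disks which generate $H_2(\CP_2,N)$ are then exactly those of
weight one.

We normalize the Maslov index so that $\ind(TD,T\partial D)=2$. If $L\to\CP_2$ is
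a complex line bundle and $\ell\subset L|_N$ is a real line sub-bundle, the Maslov
index of $(L,\ell)$ is a homomorphism $H_2(\CP_2,N)\to\ZZ$ which equals $2c_1(L)$
on absolute classes. Hence
\begin{equation}\label{maslov}
\ind(f^*L,f^*\ell)=\deg(L)\,\wt(f).
\end{equation}
In particular, a disk of weight one has total Maslov index $3$. If it is immersed,
its normal bundle has Maslov index $1$.

In \cite{lm10}, disks are found by deforming $N$ through docile surfaces. We have
no such deformation through tractable surfaces, so we deform the almost-complex
structure instead. The argument is a standard one, going back to Gromov
\cite{gromov}; compare Biran and Cornea \cite{bc}.

\begin{prop}\label{exist}
Let $N\approx\RP^2$ be Lagrangian for a K\"ahler form on $\CP_2$. Then
$(\CP_2,N)$ contains a holomorphic disk of weight one, and the space of all such
disks, modulo reparameterization, is compact.
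\end{prop}
\begin{proof}
By Lemma \ref{standard}, we may suppose that $N$ is the standard $\RP^2$ and that
$\omega$ is the Fubini--Study form, at the cost of replacing the usual complex
structure $J_0$ by another $\omega$-compatible one $J_1$. For any compatible
structure, non-constant pseudo-holomorphic disks have weight at least one and
spheres have weight at least two. Disks of weight one therefore cannot bubble, and
Gromov compactness \cite{frauenfelder} gives the compactness assertion. It also
gives compactness when the structure varies along a path. For the same reason,
Lazzarini's decomposition of a disk into multiple covers of simple curves
\cite{lazzarini} shows that every disk of weight one is simple.

By reflection, the $J_0$-holomorphic disks of weight one are the halves of real
lines. They are Fredholm regular, and their interiors foliate $\CP_2-\RP^2$.
Suppose that there were no $J_1$-holomorphic disk of weight one. Choose a generic
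path $J_s$ of compatible structures from $J_0$ to $J_1$. The triples consisting of
a parameter $s$, a $J_s$-holomorphic disk of weight one, and an interior marked
point form, modulo reparameterization, a $5$-manifold whose boundary lies over
$s=0$ \cite{ms,bc}. Evaluate at the marked point, and choose a regular value
$p\notin\RP^2$. Its inverse image is a compact $1$-manifold with exactly one
boundary point, which is impossible.
\end{proof}

These disks could be quite singular. The purpose of a tether is to limit their
behavior along $N$. If $f(\zeta)=z$, let $r(\zeta)\geq1$ denote the order of
vanishing of $f-z$ at $\zeta$, computed in an affine chart.

\begin{prop}\label{count}
Let $N\approx\RP^2$ have a tether of degree $d$ and multiplicity $m$ at $z$. Then
every holomorphic disk $f$ in $(\CP_2,N)$ satisfies
$$2\sum_{\substack{f(\zeta)=z\\ |\zeta|<1}}r(\zeta)\;+
\sum_{\substack{f(\zeta)=z\\ |\zeta|=1}}r(\zeta)\;\leq\;\frac dm\,\wt(f).$$
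\end{prop}
\begin{proof}
Let $P$ be a section of $L={\mathcal O}(d)$ defining the tether. In affine
coordinates $y$ centered at $z$, we have $P=P_m+O(|y|^{m+1})$, where
$P_m=\ell_1\cdots\ell_m$ and the linear form $\ell_j$ defines the tangent line of
the $j$-th branch. Each $\ell_j$ restricts to a real-linear isomorphism
$T_zN\to\CC$, and exactly half of these isomorphisms preserve orientation.

Let $\hat N\to N$ be the real blow-up which replaces $z$ by the circle
$E={\mathbb P}(T_zN)$. On $N-\{z\}$, the section $P$ spans a real line sub-bundle
of $L$. This extends continuously to a sub-bundle $\hat\ell$ over $\hat N$, whose
fiber at $[v]\in E$ is $\RR P_m(v)$. The resulting map $E\to\CC^\times/\RR^\times$
has degree $\sum\epsilon_j=0$, and so is homotopic to a constant. Extending this
homotopy over $\hat N$, we see that $\hat\ell$ is homotopic to the pull-back of a
real line sub-bundle $\ell\subset L|_N$.

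Suppose that $f(\zeta)=z$ for some $\zeta\in\partial D$. In a half-plane
coordinate $s$ centered at $\zeta$, we have $f=as^r+O(|s|^{r+1})$, where
$r=r(\zeta)$ and $0\neq a\in T_zN$. Hence $f|_{\partial D}$ lifts continuously to
$\hat N$. Moreover $P\circ f=P_m(a)s^{mr}+O(|s|^{mr+1})$, and $P_m(a)\neq0$. Thus
$P\circ f$ is a holomorphic section of $f^*L$ with boundary values in $\hat\ell$,
and has finitely many zeros. Let $Z$ and $Z_\partial$ count its interior and
boundary zeros, with multiplicity. The argument principle and (\ref{maslov}) give
$$2Z+Z_\partial=\ind(f^*L,f^*\hat\ell)=\ind(f^*L,f^*\ell)=d\,\wt(f).$$
Since $P\circ f$ vanishes to order at least $m\,r(\zeta)$ wherever $f(\zeta)=z$,
the claim follows.
\end{proof}

Good behavior along $N$ in turn rules out singularities elsewhere. This is a
relative form of McDuff's adjunction formula \cite{mcduff}.

\begin{prop}\label{adjunction}
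Let $N\approx\RP^2$ be Lagrangian for a K\"ahler form, and let $f$ be a holomorphic
disk of weight one such that $f^{-1}(N)=\partial D$ and $f|_{\partial D}$ is an
embedding. Then $f$ is an embedding.
\end{prop}
\begin{proof}
By the Cauchy--Riemann equations, $f$ is an immersion along $\partial D$, and its
inward normal derivative is nowhere tangent to $N$. There is therefore a collar $A$
of $\partial D$ on which $f$ is an embedding, with $f^{-1}(f(A))=A$. So $f$ has
only finitely many critical and multiple points, all in the interior. Perturb $f$
holomorphically near these points, and cut the perturbation off where $f$ is an
embedding. This gives an immersion $h$ whose only singularities are $\delta$
positive transverse double points, where $\delta=0$ only if $f$ was an embedding
\cite[Appendix E]{ms}. The tangent planes of $h$ are nearly complex, so its normal
bundle has Maslov index $1$.

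Use Lemma \ref{standard} to identify $N$ with the standard $\RP^2$. The complex
structure then becomes a structure $J_1$ which is homotopic to $J_0$ through
almost-complex structures for which $\RP^2$ is totally real. Because the weight of
$h$ is odd, $\gamma=h|_{\partial D}$ is a homologically non-trivial simple closed
curve in $\RP^2$. After an isotopy of the pair $(\CP_2,\RP^2)$, it is thus the
oriented boundary of half of a real line, which we parameterize as a disk $h_0$.
Modulo $T\RP^2$, the inward normals of $h$ and $h_0$ are $J_1\dot\gamma$ and
$J_0\dot\gamma$, and these are homotopic as nowhere-zero sections of the normal
bundle of $\RP^2$. After a further isotopy fixing $\RP^2$, we may therefore assume
that $h$ and $h_0$ meet a small tubular neighborhood of $\RP^2$ in the same collar.
These isotopies change neither $\delta$ nor the Maslov index of the normal bundle.

Let $X$ be the complement of this open tubular neighborhood. Then $h$ and $h_0$
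define properly immersed disks in $X$, bounded by the same knot
$K\subset\partial X$. Their difference is a cycle in $X$ which is null-homologous
in $\CP_2$, since both disks have weight one. But $X$ deformation retracts to $\Q$,
so $H_2(X)\to H_2(\CP_2)$ is injective. The two disks therefore define the same
class in $H_2(X,K)$, and so have the same self-intersection number relative to any
framing of $K$. This number is the relative Euler number of the normal bundle plus
twice the signed number of double points. The two Euler numbers agree, because the
disks share a collar and both normal bundles have Maslov index $1$. Since $h_0$ is
embedded, $\delta=0$.
\end{proof}

\begin{thm}\label{main}
Let $N\subset\CP_2$ be a tractable surface, and let $M$ be the moduli space of all
holomorphic disks in $(\CP_2,N)$ which generate $H_2(\CP_2,N)\cong\ZZ$. Then these
disks are embedded, their interiors foliate $\CP_2-N$, and $M$ is diffeomorphic to
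$S^2$. The curves ${\mathfrak C}_z$ are the geodesics of a Zoll projective
structure $[\nabla]$ on $M$, and this is, up to diffeomorphism, the only Zoll
projective structure with twistor surface $N$.

If $N$ is also disjoint from $\Q$, then exactly one of the disks passes through
each point of $\Q$, and $[\nabla]$ contains a unique Weyl connection for the
resulting conformal structure on $M\cong\Q$. This connection is the Levi-Civita
connection of a Zoll metric iff $N$ is $\Omega$-Lagrangian.
\end{thm}
\begin{proof}
By Lemma \ref{kahler} and Proposition \ref{exist}, $M$ is compact and non-empty.
Let $f$ be a disk of weight one. At every $z\in N$ there is a tether with $d/m<2$,
so the left-hand side of the inequality in Proposition \ref{count} is at most $1$.
Thus no interior point of $D$ is mapped to $z$, at most one boundary point is
mapped to $z$, and $df\neq0$ at such a point. By Proposition \ref{adjunction}, $f$
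is an embedding. Its normal Maslov index is $1$, so it is Fredholm regular
\cite[Theorem 3]{lebrun}. Hence $M$ is a smooth compact surface.

We can now follow the proof of \cite[Theorem 2]{lm10}. Let $M_0$ be a component of
$M$, and let ${\mathcal F}\to M_0$ be the tautological family of disks. Let
$\mathcal B$ be the manifold-with-boundary obtained from $\CP_2$ by replacing $N$
with its normal circle bundle. The evaluation map lifts to a smooth map
$\hat q:{\mathcal F}\to{\mathcal B}$, taking interior to interior and boundary to
boundary. In a suitable trivialization of the normal bundle of a disk, the tangent
vectors to $M$ are the functions $a+\bar a\zeta$, $a\in\CC$. For $a\neq0$, such a
function has just one zero, which is simple and lies on $\partial D$. Hence $\hat q$
is a local diffeomorphism, and so a covering. By Lemma \ref{standard}, $\mathcal B$
has the homotopy type of $S^2$. Thus $\hat q$ is a diffeomorphism, and
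$M_0\approx S^2$.

The reconstruction in \cite[Theorem 2]{lm10}, based on
\cite[Lemma 4.6 and Theorem 4.7]{lm02}, requires only that the disks be embedded,
that they have normal Maslov index $1$, and that $\hat q$ be a diffeomorphism. It
yields a Zoll projective structure on $M_0$ with geodesics ${\mathfrak C}_z$ and
twistor surface $N$. Every disk in $M$ is embedded and meets $N$ only along its
boundary, so Rochon's theorem shows that $M=M_0$. It also gives the uniqueness
assertion.

If $N\cap\Q=\varnothing$, the weight of a disk is its intersection number with
$\Q$. Each disk therefore meets $\Q$ once, transversely, so that $\Q$ is a section
of ${\mathcal F}\to M$. The statements about Weyl connections and metrics now
follow from \cite[footnote 4 and Theorem 4.8]{lm02}, as in
\cite[Theorems 2 and 3]{lm10}.
\end{proof}

We next test this theorem on axisymmetric surfaces, of the kind studied in the
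appendix to \cite{lm02}. Set $\xi=z_1+iz_2$, $\eta=z_1-iz_2$ and $\tau=z_3$. The
affine quadric $W=\{\xi\eta+\tau^2=1\}\subset\CC^3$ is a double cover of
$\CP_2-\Q$, and on it $\Upsilon=\pm i\,d\tau\wedge d\xi/\xi$. Given a smooth even
function $F:[-1,1]\to\RR$, let $\tilde N_F\subset W$ be the image of the unit
sphere, with height $t$ and longitude $\phi$, under the embedding
$$\xi=\sqrt{1-t^2}\,e^{F(t)+i\phi},\qquad
\eta=\sqrt{1-t^2}\,e^{-F(t)-i\phi},\qquad \tau=t .$$
This embedding is odd, so it defines a surface $N_F\approx\RP^2$ in $\CP_2-\Q$. The
pull-back of $\Upsilon$ is $\pm dt\wedge d\phi$, which is real and nowhere zero.
Thus every $N_F$ is totally real and $\Omega$-Lagrangian, and the surfaces $N_{sF}$,
$0\leq s\leq1$, join it to the standard $\RP^2$.

The projective transformations $(\xi,\eta,\tau)\mapsto(e^a\xi,e^{-a}\eta,\tau)$
rotate $N_F$ and add constants to $F$. When looking for a tether at $z\in N_F$, we
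may therefore assume that
\begin{equation}\label{normal}
z\text{ is the point }(t,\phi)=(c,0),\qquad 0\leq c\leq1,\qquad F(c)=0 .
\end{equation}
We will write $\sigma=\sqrt{1-c^2}$.

\begin{prop}\label{wild}
Let $\chi$ be a smooth even function supported in $(-\frac12,\frac12)$ and equal to
$1$ on $[-\frac14,\frac14]$, and set $F_n(t)=n^{-3/4}\chi(t)\cos nt$. For all large
$n$, the $\Omega$-Lagrangian surface $N_{F_n}$ is tractable, but is not docile with
respect to any non-singular conic.
\end{prop}
\begin{proof}
Consider first the points $z$ with $|t|\geq\frac34$. The two tangent lines of $\Q$
through such a point meet $\RP^2$ only at $z$, and so stay a uniform distance from
the band $|t|\leq\frac12$ in $\RP^2$. Outside this band $N_{F_n}$ agrees with
$\RP^2$, and $F_n\to0$ uniformly. For large $n$, these lines therefore form a taut
tether.

For the remaining points, adopt the normalization (\ref{normal}), with
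$c\leq\frac34$ and $F=F_n-F_n(c)$. Then $F=O(n^{-3/4})$ and $F'=O(n^{1/4})$. Put
$\delta=n^{-1/2}$, and consider the lines defined by
$$\ell_\pm=\tfrac12(c\pm\delta)\,\xi+\tfrac12(c\mp\delta)\,\eta-\sigma\tau .$$
On $\tilde N_F$ we have
\begin{align*}
\Re\ell_\pm&=\sqrt{1-t^2}\,\cos\phi\,(c\cosh F\pm\delta\sinh F)-\sigma t,\\
\Im\ell_\pm&=\sqrt{1-t^2}\,\sin\phi\,(c\sinh F\pm\delta\cosh F).
\end{align*}
For large $n$, the last factor in $\Im\ell_\pm$ has sign $\pm$, and $\ell_\pm$ does
not vanish at the poles. Modulo the antipodal map, the zeros of $\ell_\pm$ are
therefore the points with $\phi=0$ and
$$c\cosh F\pm\delta\sinh F-\frac{\sigma t}{\sqrt{1-t^2}}=0 .$$
The $t$-derivative of the left-hand side is at most $O(n^{-1/4})-\sigma<0$, so the
only solution is $t=c$. At this point the Jacobian matrix of $\ell_\pm$ in the
coordinates $(t,\phi)$ is diagonal, with $\partial_t\Re\ell_\pm<0$ and
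$\partial_\phi\Im\ell_\pm=\pm\sigma\delta$. The two lines thus form a taut tether,
and $N_{F_n}$ is tractable.

Now suppose that, for infinitely many $n$, the surface $N_{F_n}$ were docile with
respect to a conic $\Q_n$. After passing to a subsequence, the equations of the
dual conics converge to a non-zero quadratic form $Q^*$ on the dual plane. The
tangent lines of the parallels $t=\mathrm{const}$ in $\RP^2$, for $0<t<\frac14$,
fill an open subset of the real dual plane. We can therefore choose a point
$(t_0,\phi_0)$ in this range at which the complexification $\Lambda$ of this tangent
line has $Q^*(\Lambda)\neq0$.

Near this point, use holomorphic coordinates $(\tau,\vartheta)$ on $W$ in which
$\xi=\sqrt{1-\tau^2}\,e^{i\vartheta}$. The direction of $\Lambda$ is $d\tau=0$.
Since $Q^*(\Lambda)\neq0$, there is a fixed neighborhood of the point in which, for
large $n$, all the tangent lines of $\Q_n$ have directions $d\vartheta=a\,d\tau$
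with $a$ uniformly bounded. On $N_{F_n}$ we have $\vartheta=\phi-iF_n(t)$, so such a
direction fails to be transverse to $N_{F_n}$ exactly when $\Im a+F_n'(t)=0$. Along
a fixed short interval of the meridian $\phi=\phi_0$ in $N_{F_n}$, choose one of the
two tangent lines of $\Q_n$ continuously. Since $F_n'=-n^{1/4}\sin nt$ there, the
function $\Im a+F_n'$ changes sign when $n$ is large. This contradicts docility.
\end{proof}

By Lemma \ref{stable}, Theorem \ref{main} also applies to every surface which is
$C^1$ close to one of these, whether or not it has any symmetry. On the other hand,
the strict inequality $m>d/2$ cannot be relaxed.

\begin{thm}\label{sharp}
Every surface $N_F$ has a tether with $m\geq d/2$ at each of its points. However,
if $F(t)=\lambda t^2$ with $\lambda\geq3\sqrt3/2$, then $N_F$ is not the twistor
surface of any Zoll projective structure. In particular, there are totally real,
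$\Omega$-Lagrangian copies of $\RP^2$ in $\CP_2-\Q$, isotopic to the standard one
through such surfaces, which do not arise from Zoll metrics.
\end{thm}
\begin{proof}
A homogeneous polynomial $P$ of even degree defines, by restriction to $W$, a
function on $\CP_2-\Q$. Suppose that this function vanishes to second order at $z$,
that $\Re P>0$ on $N_F-\{z\}$, and that the Hessian of $\Re P$ on $T_zN_F$ is
positive definite. The quadratic part $\ell_1\ell_2$ of $P$ then maps
$T_zN_F-\{0\}$ into a half-plane. So $\ell_1$ and $\ell_2$ are isomorphisms
$T_zN_F\to\CC$ with opposite orientations. In particular they are not proportional,
and the curve $P=0$ has an ordinary node at $z$. This curve is thus a tether with
$m=2$.

Adopt the normalization (\ref{normal}). If $c=1$, take $P=\xi\eta$, which equals
$1-t^2$ on $N_F$. Otherwise take $P=AR^2+S$, where $A$ is a large constant and
\begin{align*}
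R&=\tau^2-c^2(\xi\eta+\tau^2),& S&=\tau^2(c\xi-\sigma\tau)(c\eta-\sigma\tau)
&&\text{if }0<c<1,\\
R&=\tau,& S&=-(\xi-\eta)^2&&\text{if }c=0 .
\end{align*}
In both cases $R$ is real on $\tilde N_F$, and vanishes there to first order,
exactly along $t=\pm c$. The polynomial $S$ vanishes to second order at $z$. On the
parallel $t=c$ it equals $c^4\sigma^2|e^{i\phi}-1|^2$ or $4\sin^2\phi$, respectively.
Thus $S$ is positive on the image of this parallel in $N_F$ except at $z$, where its
second derivative along the parallel is positive. For large $A$, the function
$\Re P$ therefore has a non-degenerate minimum $0$ at $z$. By compactness, it is
positive on the rest of $N_F$ once $A$ is larger still. Since $\deg P\leq4$, this
proves the first claim.

Now let $F=\lambda t^2$, and let $f$ be any holomorphic disk of weight one in
$(\CP_2,N_F)$. It meets $\Q$ once, transversely, and we may assume that it does so
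at $\zeta=0$. Write $f=[G]$, where $G:D\to\CC^3-\{0\}$ is holomorphic. Then
$G_1^2+G_2^2+G_3^2=\zeta\,k(\zeta)^2$ for a nowhere-zero holomorphic function $k$,
and
$$\tilde f(w)=\frac{G(w^2)}{w\,k(w^2)}$$
is an odd map $D-\{0\}\to W$ with a simple pole at $0$ and boundary values in
$\tilde N_F$. Its component $\tau$ is real on the unit circle. After rotating $w$,
we therefore have $\tau=c(w+w^{-1})/2$ for some $c\in[0,1]$. Thus $t=c\cos\alpha$ at
the boundary point $w=e^{i\alpha}$.

The function $H(w)=\lambda c^2(1+w^2)/2$ has real part $F(t)$ on the unit circle.
Hence $(e^{-H}\xi,e^{H}\eta,\tau)$ is an odd map to $W$, with a simple pole at $0$,
whose boundary lies on the real unit sphere. Its coordinates $z_j$ must have the
form $a_jw+\bar a_jw^{-1}$, so its boundary is a great circle traversed at unit
speed. If $0<c<1$, the longitude of this circle has derivative $\pm(1-c^2)^{-1/2}$
at its highest point $\alpha=0$. The longitude of $\tilde f$ is obtained by adding
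$\Im H=\frac12\lambda c^2\sin2\alpha$, so that
\begin{equation}\label{speed}
\frac{d\phi}{d\alpha}\Big|_{\alpha=0}=\lambda c^2\pm\frac1{\sqrt{1-c^2}} .
\end{equation}

Let $z\in N_F$ be a point of height $t=\sqrt{2/3}$. If the boundary of $f$ is
tangent to the parallel at $z$, then $t=\sqrt{2/3}$ and $dt/d\alpha=0$ at some point
of the boundary of $\tilde f$. This forces $\alpha=0$ and $c=\sqrt{2/3}$. By
(\ref{speed}), the velocity there is $(2\lambda/3\pm\sqrt3)\,\partial/\partial\phi$.
When $\lambda\geq3\sqrt3/2$, no disk of weight one is therefore tangent to the
oriented direction $-\partial/\partial\phi$ at $z$. But if $N_F$ were a twistor
surface, its disks would have weight one, and their boundaries would be tangent to
every oriented direction.
\end{proof}

The twistor correspondence is thus not the bijection proposed in the second half of
\cite[Conjecture 5.1]{lm02}. We now turn to the first half. Call a Zoll metric {\em
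docile} if its twistor surface is docile with respect to the conic determined by
its conformal class. The space of all docile surfaces is connected by
\cite[Lemma 1]{lm10}, but the isotopies constructed there do not preserve the
Lagrangian condition, and so do not deform one metric to another. We will find
Lagrangian isotopies by solving a Monge--Amp\`ere equation.

Identify $\CP_1$ with the unit sphere in $\RR^3$, and set
$$\kappa(u,v)=-\log\|u-v\| ,$$
where $\|\cdot\|$ is the Euclidean norm. This is the cost function of the reflector
antenna problem \cite{gw,wang}. Given probability measures $\mu$ and $\mu'$ on the
sphere, an {\em optimal plan} is a measure on $\CP_1\times\CP_1$ which has marginals
$\mu$ and $\mu'$ and minimizes the integral of $\kappa$. We will need the following
result. If $\mu$ and $\mu'$ have smooth positive densities, the optimal plan is
unique and lies on the graph of a map $\varphi$ \cite[Theorem 4.6]{go}. Moreover
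\cite[Theorems 2.4 and 2.5]{loeper}, there is a smooth function $\psi$ on the sphere
such that
\begin{equation}\label{potential}
d\psi(u)+d_u\kappa(u,\varphi(u))=0 .
\end{equation}
For each $u$, the map $v\mapsto d_u\kappa(u,v)$ is a diffeomorphism
$\CP_1-\{u\}\to T_u^*\CP_1$; indeed, when $u=0$ in a stereographic coordinate, it is
$v\mapsto\Re(du/v)$. Thus any smooth $\psi$ determines, through (\ref{potential}), a
smooth map $\varphi$ without fixed points.

That optimal maps have Lagrangian graphs is a general fact; see Kim and McCann
\cite{km}. The point of the next lemma is that, for this particular cost, the
symplectic form in question is $\Omega$.

\begin{lem}\label{optimal}
Let $\varphi$ be a fixed-point-free diffeomorphism of $\CP_1$. Its graph is
Lagrangian for $\Pi^*\Omega$ iff (\ref{potential}) holds for some function $\psi$.
In this case, for any smooth probability measure $\mu$, the map $\varphi$ gives the
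unique optimal plan from $\mu$ to $\varphi_*\mu$.
\end{lem}
\begin{proof}
In stereographic coordinates, both $\Pi^*\Upsilon$ and $du\wedge dv/(u-v)^2$ are
holomorphic and nowhere zero off the diagonal, along which they have double poles.
They are therefore constant multiples of each other. On the graph $v=-1/\bar u$ of
the antipodal map, the first is real and the second is imaginary. Hence
$\Pi^*\Omega$ is a non-zero real multiple of
$$\Re\frac{du\wedge dv}{(u-v)^2}=d(d_u\kappa).$$
So the graph is Lagrangian iff the $1$-form $d_u\kappa$ is closed on it. Since the
graph is simply connected, this is equivalent to (\ref{potential}).

For fixed $v$, the function $u\mapsto\psi(u)+\kappa(u,v)$ tends to $+\infty$ at $v$,
and so attains a minimum value $\psi^*(v)$. By (\ref{potential}) and the injectivity
noted above, its only critical point is $\varphi^{-1}(v)$. Thus
$$\kappa(u,v)\geq\psi^*(v)-\psi(u),$$
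with equality iff $v=\varphi(u)$. The integral of the right-hand side is the same
for all measures with marginals $\mu$ and $\varphi_*\mu$, and the last claim follows.
\end{proof}

\begin{thm}\label{transport}
For each smooth positive probability density $\mu$ on $\CP_1$, there is exactly one
docile $\Omega$-Lagrangian surface whose involution preserves $\mu$. Every docile
$\Omega$-Lagrangian surface arises in this way, and the space of these surfaces is
contractible in the $C^\infty$ topology. In particular, every docile Zoll metric can
be joined to the round metric by a smooth path of Zoll metrics.
\end{thm}
\begin{proof}
Let $\varphi_\mu$ be the optimal map from $\mu$ to itself. It is smooth, has no fixed
points, and satisfies (\ref{potential}). Because $\kappa$ is symmetric and the optimal
plan is unique, this plan is invariant under $(u,v)\mapsto(v,u)$. Hence
$\varphi_\mu\circ\varphi_\mu=\mathrm{id}$ almost everywhere, and so everywhere. The
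graph of $\varphi_\mu$ therefore projects to a docile surface, which is Lagrangian by
Lemma \ref{optimal}. The same lemma shows that the involution of any docile
Lagrangian surface equals $\varphi_\mu$ whenever it preserves $\mu$. Moreover, any
involution $\varphi$ preserves the density
$$\mu_\varphi=\tfrac12(\mu_0+\varphi_*\mu_0),$$
where $\mu_0$ is the normalized round density. This proves the first two assertions.

We next check that $\varphi_\mu$ depends continuously on $\mu$. Regard $\varphi$ as a
function of $\psi$ through (\ref{potential}), and consider the equation
$\varphi^*\mu=\mu$ for densities. At a solution $\varphi=\varphi_\mu$, let $b$ be the
Hessian at $u$ of $\psi+\kappa(\cdot,v)$, where $v=\varphi(u)$ is held fixed. It is
positive semi-definite, since $u$ is the minimum point. Differentiating
(\ref{potential}) gives $b=-\kappa_{uv}\circ d\varphi$, so $b$ is also non-degenerate,
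and is thus a Riemannian metric. If $\psi$ is varied by $\dot\psi$, then
(\ref{potential}) gives $\dot\varphi=d\varphi(Y)$, where $Y$ is the $b$-gradient of
$\dot\psi$. The linearization of $\psi\mapsto\varphi^*\mu$ is therefore
$$\dot\psi\longmapsto\big(\operatorname{div}_\mu\operatorname{grad}_b\dot\psi\big)\,\mu .$$
For every $k$, this elliptic operator is an isomorphism from $C^{k+2,\alpha}$ functions
modulo constants to $C^{k,\alpha}$ densities of integral zero. The implicit function
theorem thus solves our equation for all nearby smooth densities. The proof of Lemma
\ref{optimal} applies equally to $C^1$ diffeomorphisms, so the solutions it produces
are the optimal maps. Hence $\mu\mapsto\varphi_\mu$ is continuous in the $C^\infty$
topology, and takes smooth families to smooth families.

The required contraction is now
$$(s,\varphi)\longmapsto\varphi_{(1-s)\mu_\varphi+s\mu_0},\qquad 0\leq s\leq1 .$$
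It begins at $\varphi$, and it ends at $\varphi_{\mu_0}$, which is the antipodal map.
Along the corresponding smooth path of surfaces, the disks of Theorem \ref{main} are
Fredholm regular and are indexed by the points of $\Q$. They therefore vary smoothly
with $s$, and so do the Weyl connections they define on $\Q$. Each of these is the
Levi-Civita connection of a unique Zoll metric of area $4\pi$ in the conformal class
of $\Q$. These metrics form a smooth path from a rescaling of the given metric to the
round one.
\end{proof}

Theorem \ref{transport} is a global counterpart of the Funk--Guillemin construction:
an arbitrary smooth positive density on the sphere, with no smallness assumption,
determines a Zoll metric. Different densities may determine the same one, since
$\varphi_\mu$ preserves many densities besides $\mu$.

Two questions remain open. The first is whether every twistor surface is tractable.
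If so, Theorem \ref{main} would be an exact description of the image of the twistor
correspondence. Theorem \ref{sharp} shows that no weaker inequality between $m$ and
$d$ could serve this purpose, but we have not proved the converse, even for Zoll
surfaces of revolution. The second is whether every Zoll metric can be deformed, through
Zoll metrics, to a docile one. By Theorem \ref{transport}, this is now equivalent to
the connectedness conjecture. Theorem \ref{sharp} shows that such a deformation cannot
be obtained from an arbitrary isotopy of totally real Lagrangian surfaces, since the
isotopy may leave the set of twistor surfaces.

\end{document}
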